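\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of the Superdiffusive Limits for SEP with Slow Bonds]{A Short Proof of the Superdiffusive Scaling Limits\\ for the Exclusion Process with Slow Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{efx}, Erhard, Franco and Xu considered the symmetric exclusion process on a ring made of $k$ boxes of $n$ sites, joined by bonds of rate $\alpha n^{-\beta}$ with $\beta>1$. By two different entropy methods, they showed that on the time scale $k^2n^{1+\beta}$ the densities of the boxes obey the discrete heat equation if $k$ is fixed, and the continuous one if $k\to\infty$. In this work we obtain both limits, as well as the frozen regime on shorter time scales, from one elementary estimate. An explicit perturbation of the test function, of size $n^{1-\beta}$, turns the action of the generator exactly into the discrete Laplacian over the boxes. Dynkin's formula then shows that each Fourier mode of the averaged empirical measure decays exponentially, up to an error of order $n^{1-\beta}+(nk)^{-1/2}$, uniformly in time and in the initial state. No condition on the growth of $k$ is needed, and the initial profile only has to be continuous.
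\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

A recurring question about interacting particle systems is whether a local defect of the dynamics can be seen on the macroscopic scale. The symmetric exclusion process with slow bonds is among the simplest models in which it can be answered. Each site of a discrete torus is empty or holds one particle, and neighbouring sites exchange their contents at rate one, except across a few marked bonds, where the rate is $\alpha n^{-\beta}$. Franco, Gon\c{c}alves and Neumann \cite{fgn1,fgn2} determined the effect of these bonds under diffusive scaling. The limiting heat equation does not feel them when $\beta<1$, acquires Robin boundary conditions when $\beta=1$, and acquires Neumann boundary conditions when $\beta>1$.

For $\beta>1$, then, one has to wait longer than the diffusive time to see mass cross a slow bond. Erhard, Franco and Xu \cite{efx} described these longer time scales for a torus which $k$ slow bonds cut into \textit{boxes} of $n$ sites. For fixed $k$, the density flattens at once within each box. The masses of the boxes stay frozen until the time scale $k^2n^{1+\beta}$, on which they follow the discrete heat equation. If $k$ diverges with $n$, at any speed, the same time scale produces the heat equation on the continuous torus. For fixed $k$, the proof in \cite{efx} consists of a replacement lemma, tightness and the identification of limit points. For $k\to\infty$, which is the harder case, it relies on the relative entropy method of Jara and Menezes \cite{jm}, and needs a smooth initial profile bounded away from $0$ and $1$.

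In this paper we prove all these results by a single short argument. The obstacle to a direct computation is that the generator, applied to the mass of a box, returns occupation variables at the ends of boxes and not box averages. We remove this obstacle by changing the test function. To a function $g$ which is constant on each box we add a small multiple of its convolution with a triangular kernel. The one-particle generator maps the resulting function \emph{exactly} to a multiple of $g(x+n)+g(x-n)-2g(x)$, see Lemma~\ref{corrector}. For a Fourier mode this gives a scalar linear equation with two small errors, which we solve. Neither entropy nor compactness is involved, and the only result on Markov processes that we use is Dynkin's formula for a finite chain.

The strategy has well-known precedents. Correcting the test function is the idea behind the corrected empirical measure of Jara and Landim \cite{jl} and of Gon\c{c}alves and Jara \cite{gj}. That method, in the general form given by Jara \cite{j}, and the duality method of Nagy \cite{nagy} and Faggionato \cite{f1,f2} both reduce the hydrodynamics of symmetric exclusion to the homogenization of one random walk, and our variance bound is the one used there. They offer other routes to the case $k\to\infty$, but leave the homogenization to be proved, by $\Gamma$-convergence as in \cite{j} or by Stone's theory \cite{stone} as in \cite{f1}. Here that step is replaced by a telescoping identity, which holds for all $n$ and $k$ and so covers fixed $k$ too. Following a single eigenfunction along the dynamics is the idea of Wilson's method \cite{wilson}, and our Lemma~\ref{decay} is a variant of its extension to approximate eigenfunctions in \cite[Lemma 2]{nn} and \cite[Lemma 3.1]{gns}. What we add is the explicit corrector, and the observation that nothing else is needed once it is known.

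The paper is organized as follows. Section~\ref{s2} contains the model and the statements. In Section~\ref{s3} we prove the estimate on Fourier modes. We apply it to fixed $k$ in Section~\ref{s4} and to $k\to\infty$ in Section~\ref{s5}.

\section{Statement of results}\label{s2}

We keep the notation of \cite{efx}. The parameters $\alpha>0$ and $\beta>1$ are fixed, and $n\geq2$ and $k\geq1$ are integers. Write $\bb T=\bb R/\bb Z$, $\bb T_{nk}=\bb Z/nk\bb Z$, and
\[
\xi\;:=\;\alpha n^{-\beta}\,,\qquad \eps_n\;:=\;n\xi\;=\;\alpha n^{1-\beta}\,.
\]
Since $\beta>1$, we have $\eps_n\to0$. The boxes are the sets $B_i=\{in,\ldots,(i+1)n-1\}$, $0\leq i\leq k-1$. The bond $(x,x+1)$ is \emph{slow} if $n$ divides $x+1$. We put $\xi_{x,x+1}=\xi$ for slow bonds and $\xi_{x,x+1}=1$ for all others. The \emph{exclusion process with slow bonds} is the Markov chain $\{\eta_t:t\geq 0\}$ on $\{0,1\}^{\bb T_{nk}}$ with generator
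\[
(\mc L_nF)(\eta)\;=\;\sum_{x\in\bb T_{nk}}\xi_{x,x+1}\,\big[F(\eta^{x,x+1})-F(\eta)\big]\,,
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ interchanged. To \emph{speed up} the process by $a$ is to replace $\mc L_n$ with $a\mc L_n$.

Let $\overline\eta_t(i)=\frac1n\sum_{x\in B_i}\eta_t(x)$ be the density of the $i$-th box. The empirical measure, its version flattened over each box, and the averaged empirical measure are, respectively,
\[
\Pi^n_t=\frac1{nk}\sum_{x\in\bb T_{nk}}\eta_t(x)\,\delta_{x/nk}\,,\qquad
\widetilde\Pi^n_t=\frac1{nk}\sum_{i=0}^{k-1}\sum_{x\in B_i}\overline\eta_t(i)\,\delta_{x/nk}\,,\qquad
\pi^n_t=\frac1k\sum_{i=0}^{k-1}\overline\eta_t(i)\,\delta_{i/k}\,.
\]
They belong to the space $\mc M$ of non-negative measures on $\bb T$ of mass at most one. We write $\langle\pi,G\rangle=\int G\,d\pi$.

Fix a continuous profile $\gamma:\bb T\to[0,1]$. Unless stated otherwise, the initial distribution is the product measure $\mu^n$ under which the site $x$ is occupied with probability $\gamma(x/nk)$. We say that $\pi^n_t$ \emph{converges in mean} to $\pi\in\mc M$ if
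\begin{equation}\label{mean}
\lim_{n\to\infty}\bb E_{\mu^n}\Big[\big|\langle\pi^n_t,G\rangle-\langle\pi,G\rangle\big|\Big]\;=\;0\qquad\text{for every }G\in C(\bb T)\,.
\end{equation}
This implies convergence in probability for the weak topology of $\mc M$.

The four statements below are numbered as their counterparts in \cite{efx}. The first says that beyond the diffusive scale nothing is lost by averaging over boxes. It is not needed for the other three.

\begin{proposition}[Equilibrium inside the boxes]\label{mixing}
Let the process be speeded up by $k^2n^{2+\theta}$, with $\theta>0$, and let $k$ be either fixed or divergent with $n$. For all $s>0$ and $H\in C(\bb T)$,
\begin{equation}\label{mix1}
\lim_{n\to\infty}\bb E_{\mu^n}\Big[\big|\langle\Pi^n_s-\widetilde\Pi^n_s,H\rangle\big|\Big]\;=\;0\,.
\end{equation}
Consequently, for all $t\geq0$ and $G\in C([0,t]\times\bb T)$,
\begin{equation}\label{mix2}
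\lim_{n\to\infty}\bb E_{\mu^n}\Big[\Big|\int_0^t\langle\Pi^n_s-\widetilde\Pi^n_s,G_s\rangle\,ds\Big|\Big]\;=\;0\,.
\end{equation}
\end{proposition}

The next two concern a fixed number of boxes. Set $\overline\gamma(i)=k\int_{i/k}^{(i+1)/k}\gamma(u)\,du$.

\begin{theorem}\label{finitesmall}
Let $k$ be fixed and let the process be speeded up by $k^2n^{2+\theta}$, with $\theta<\beta-1$. At each time $t\geq0$, the measure $\pi^n_t$ converges in mean to $\frac1k\sum_{i=0}^{k-1}\overline\gamma(i)\,\delta_{i/k}$.
\end{theorem}

\begin{theorem}\label{finite}
Let $k$ be fixed and let the process be speeded up by $k^2n^{1+\beta}$. At each time $t\geq0$, the measure $\pi^n_t$ converges in mean to $\frac1k\sum_{i=0}^{k-1}\rho_t(i)\,\delta_{i/k}$, where
\begin{equation}\label{dHDL}
\begin{cases}
\partial_t\rho_t(i)=\alpha k^2\big[\rho_t(i+1)+\rho_t(i-1)-2\rho_t(i)\big]\,,& i\in\bb T_k\,,\\
\rho_0(i)=\overline\gamma(i)\,,& i\in\bb T_k\,.
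\end{cases}
\end{equation}
\end{theorem}

These two limits are printed in \cite{efx} without the factor $1/k$. This is a misprint, as the case $\gamma\equiv1$ shows. We come to the main theorem.

\begin{theorem}\label{infinite}
Let $k=k(n)$ be any sequence tending to infinity and let the process be speeded up by $k^2n^{1+\beta}$. At each time $t\geq0$, the measure $\pi^n_t$ converges in mean to $\rho_t(u)\,du$, where $\rho_t=e^{\alpha t\Delta}\gamma$ is the solution of
\begin{equation}\label{cHDL}
\begin{cases}
\partial_t\rho_t(u)=\alpha\Delta\rho_t(u)\,,& u\in\bb T,\ t>0\,,\\
\rho_0(u)=\gamma(u)\,,& u\in\bb T\,.
\end{cases}
\end{equation}
\end{theorem}

In \cite{efx}, Theorem~\ref{infinite} is proved for test functions of class $C^2$ and for smooth $\gamma$ with values in $(0,1)$. These restrictions play no role below.

\section{Corrected Fourier modes}\label{s3}

In this section $k$ is arbitrary. In Section~\ref{s31} we state the estimate behind the three theorems. In Section~\ref{s32} we establish two lemmas, and in Section~\ref{s33} we combine them.

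\subsection{Main estimate}\label{s31}

A \emph{Fourier mode of frequency} $m\in\{0,1,2,\ldots\}$ is one of the functions $\cos(2\pi mu)$ and $\sin(2\pi mu)$. Such a function $G$ satisfies
\begin{equation}\label{eigen}
\alpha k^2\big[G(u+\tfrac1k)+G(u-\tfrac1k)-2G(u)\big]\;=\;-\lambda_{k,m}\,G(u)\,,\qquad
\lambda_{k,m}\;:=\;4\alpha k^2\sin^2\big(\tfrac{\pi m}{k}\big)\,.
\end{equation}
Trigonometric polynomials are dense in $C(\bb T)$ and measures in $\mc M$ have mass at most one. Hence \emph{it suffices to check \eqref{mean} for Fourier modes}.

\begin{proposition}\label{main}
Let the process be speeded up by $k^2n^{1+\beta}$ and start from any distribution. For every Fourier mode $G$ of frequency $m$ and every $t\geq0$,
\[
\bb E\Big[\big|\langle\pi^n_t,G\rangle-e^{-\lambda_{k,m}t}\langle\pi^n_0,G\rangle\big|\Big]\;\leq\;2\eps_n+\sqrt{\frac{1+\eps_n}{2nk}}\,.
\]
\end{proposition}

Before the proof, we insert the initial condition.

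\begin{corollary}\label{cor}
Let the process be speeded up by $k^2n^{1+\beta}$, where $k=k(n)$ is any sequence. For every Fourier mode $G$ of frequency $m$,
\[
\lim_{n\to\infty}\;\sup_{t\geq0}\;\bb E_{\mu^n}\Big[\Big|\langle\pi^n_t,G\rangle-e^{-\lambda_{k,m}t}\int_0^1\gamma(u)\,G\big(\tfrac{\lfloor ku\rfloor}{k}\big)\,du\Big|\Big]\;=\;0\,.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{main}, only $t=0$ has to be considered. Under the product measure $\mu^n$, the variable $\langle\pi^n_0,G\rangle=\frac1{nk}\sum_x\eta_0(x)\,G(\lfloor x/n\rfloor/k)$ has variance at most $1/nk$. Since $\lfloor ku\rfloor=\lfloor x/n\rfloor$ for $u\in[\frac{x}{nk},\frac{x+1}{nk})$, its mean differs from the integral above by at most $\sup_{|u-v|\leq1/nk}|\gamma(u)-\gamma(v)|$, which tends to zero.
\end{proof}

\subsection{Two auxiliary results}\label{s32}

In this subsection the process is \textbf{not} speeded up. Real functions on $\bb T_{nk}$ are identified with $nk$-periodic functions on $\bb Z$. For such a function $f$, let $\nabla f(x)=f(x+1)-f(x)$, and let
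\begin{equation}\label{L}
Lf(x)\;:=\;\xi_{x,x+1}\nabla f(x)-\xi_{x-1,x}\nabla f(x-1)
\end{equation}
be the generator of a single particle.

If $g$ is constant on each box, its flux $\xi_{x,x+1}\nabla g(x)$ is carried by the slow bonds alone. The correction below keeps the flux through the slow bonds and interpolates it linearly between them. By \eqref{L}, the image under $L$ is then constant on each box.

\begin{lemma}[The corrector]\label{corrector}
Let $g:\bb T_{nk}\to\bb R$ be constant on each box, and define
\begin{equation}\label{deff}
f(x)\;:=\;g(x)+\frac{\xi}{n}\sum_{0<|y|<n}\big(n-|y|\big)\,g(x+y)\,.
\end{equation}
Then $\|f-g\|_\infty\leq\eps_n\|g\|_\infty$ and, for every $x$,
\begin{equation}\label{identity}
Lf(x)\;=\;\frac{\xi}{n}\,\big[g(x+n)+g(x-n)-2g(x)\big]\,.
\end{equation}
\end{lemma}

\begin{proof}
The weights $n-|y|$ in \eqref{deff} add up to $n(n-1)$, which gives the bound. Adding and subtracting the term $y=0$, write
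\[
f\;=\;(1-\xi)\,g+h\,,\qquad h(x)\;:=\;\frac\xi n\sum_{y\in\bb Z}\big(n-|y|\big)^+g(x+y)\,.
\]
The difference $(n-|y-1|)^+-(n-|y|)^+$ equals $1$ for $1\leq y\leq n$, equals $-1$ for $-n<y\leq0$, and vanishes otherwise. Therefore
\begin{equation}\label{gradh}
\nabla h(x)\;=\;\frac\xi n\sum_{y=1}^{n}\big[g(x+y)-g(x+y-n)\big]\,.
\end{equation}
If $(x,x+1)$ is not slow, then $\nabla g(x)=0$, so $\nabla f(x)=\nabla h(x)$. If it is slow, then in \eqref{gradh} the site $x+y$ lies in the box of $x+1$ and the site $x+y-n$ lies in the box of $x$. Thus $\nabla h(x)=\xi\nabla g(x)$, and hence $\nabla f(x)=\nabla g(x)$. In both cases,
\[
\xi_{x,x+1}\nabla f(x)\;=\;\nabla h(x)\,.
\]
So $Lf(x)=\nabla h(x)-\nabla h(x-1)$, which by \eqref{gradh} telescopes to \eqref{identity}.
\end{proof}

The second lemma contains all that we need from the stochastic dynamics. Put
\[
Y_t(f)\;:=\;\frac1{nk}\sum_{x\in\bb T_{nk}}\eta_t(x)f(x)\,,\qquad \|f\|_1\;:=\;\frac1{nk}\sum_{x\in\bb T_{nk}}|f(x)|\,,
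\]
so that $|Y_t(f)|\leq\|f\|_1\leq\|f\|_\infty$. Recall Dynkin's formula \cite[Appendix 1, Lemma 5.1]{kl}: if $F_s(\eta)$ is smooth in $s$, then $M_t=F_t(\eta_t)-F_0(\eta_0)-\int_0^t(\partial_s+\mc L_n)F_s(\eta_s)\,ds$ is a martingale, and
\[
\bb E\big[M_t^2\big]\;=\;\bb E\Big[\int_0^t\sum_{x\in\bb T_{nk}}\xi_{x,x+1}\big[F_s(\eta_s^{x,x+1})-F_s(\eta_s)\big]^2ds\Big]\,.
\]

\begin{lemma}\label{decay}
Let $f,g:\bb T_{nk}\to\bb R$ and $\lambda\geq0$ satisfy $Lf=-\lambda g$. For every initial distribution and every $t\geq0$,
\[
\bb E\Big[\big|Y_t(g)-e^{-\lambda t}\,Y_0(g)\big|\Big]\;\leq\;2\|f-g\|_1+\sqrt{\frac{\|f\|_\infty\|g\|_1}{2nk}}\,.
\]
\end{lemma}

\begin{proof}
An exchange across $(x,x+1)$ changes $Y(f)$ by $\frac1{nk}[\eta(x)-\eta(x+1)]\nabla f(x)$. Summing by parts, we get $\mc L_nY(f)=Y(Lf)=-\lambda Y(g)$. Dynkin's formula for $F_s=e^{\lambda s}Y(f)$ thus gives the martingale
\[
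M_t\;=\;e^{\lambda t}\,Y_t(f)-Y_0(f)-\int_0^t\lambda e^{\lambda s}\,Y_s(f-g)\,ds\,.
\]
Another summation by parts shows that $\sum_x\xi_{x,x+1}(\nabla f(x))^2=-\sum_xf(x)Lf(x)\leq\lambda nk\|f\|_\infty\|g\|_1$. Hence
\[
\bb E\big[M_t^2\big]\;\leq\;\frac{\|f\|_\infty\|g\|_1}{nk}\int_0^t\lambda e^{2\lambda s}\,ds\;\leq\;e^{2\lambda t}\,\frac{\|f\|_\infty\|g\|_1}{2nk}\,.
\]
By the definition of $M_t$,
\[
Y_t(g)-e^{-\lambda t}Y_0(g)\;=\;e^{-\lambda t}M_t-Y_t(f-g)+e^{-\lambda t}Y_0(f-g)+\int_0^t\lambda e^{-\lambda(t-s)}Y_s(f-g)\,ds\,.
\]
Since $e^{-\lambda t}+\int_0^t\lambda e^{-\lambda(t-s)}ds=1$, the last three terms together are at most $2\|f-g\|_1$ in absolute value. The Cauchy--Schwarz inequality applied to the first term completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}\label{s33}

\begin{proof}
Let $g(x)=G(\lfloor x/n\rfloor/k)$. This function is constant on each box, $\|g\|_\infty\leq1$, and $Y(g)=\langle\pi^n,G\rangle$. Let $f$ be given by \eqref{deff}. By Lemma~\ref{corrector} and \eqref{eigen},
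\[
\|f-g\|_\infty\;\leq\;\eps_n\,,\qquad \|f\|_\infty\;\leq\;1+\eps_n\,,\qquad Lf\;=\;-\frac{\lambda_{k,m}}{k^2n^{1+\beta}}\;g\,.
\]
The assertion is Lemma~\ref{decay} at time $k^2n^{1+\beta}t$.
\end{proof}

\section{Fixed number of boxes}\label{s4}

We first deduce Theorems~\ref{finitesmall} and~\ref{finite} from Corollary~\ref{cor}. We then prove Proposition~\ref{mixing}, which requires an argument only when $k$ is fixed.

\subsection{Evolution of the box densities}

\begin{proof}[Proof of Theorems~\ref{finitesmall} and~\ref{finite}]
Let $\rho$ solve \eqref{dHDL}. It takes values in $[0,1]$, so $\pi_t:=\frac1k\sum_i\rho_t(i)\,\delta_{i/k}$ belongs to $\mc M$. Let $G$ be a Fourier mode of frequency $m$. A summation by parts and \eqref{eigen} give $\partial_t\langle\pi_t,G\rangle=-\lambda_{k,m}\langle\pi_t,G\rangle$, whence
\[
\langle\pi_t,G\rangle\;=\;e^{-\lambda_{k,m}t}\,\langle\pi_0,G\rangle\;=\;e^{-\lambda_{k,m}t}\int_0^1\gamma(u)\,G\big(\tfrac{\lfloor ku\rfloor}{k}\big)\,du\,.
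\]
Theorem~\ref{finite} now follows from Corollary~\ref{cor}.

Time $t$ for the process speeded up by $k^2n^{2+\theta}$ is time $t_n=tn^{1+\theta-\beta}$ for the process speeded up by $k^2n^{1+\beta}$. If $\theta<\beta-1$, then $t_n\to0$ and $\langle\pi_{t_n},G\rangle\to\langle\pi_0,G\rangle$. As Corollary~\ref{cor} is uniform in time, Theorem~\ref{finitesmall} follows too.
\end{proof}

\subsection{Equilibrium inside the boxes}

Here we apply Lemma~\ref{decay} to the cosine modes of one box.

\begin{proof}[Proof of Proposition~\ref{mixing}]
For bounded $H:\bb T\to\bb R$, let $D_n(H)=\langle\Pi^n_s-\widetilde\Pi^n_s,H\rangle$. We have $|D_n(H)|\leq2\|H\|_\infty$, so \eqref{mix2} follows from \eqref{mix1} by dominated convergence. Moreover, $D_n$ vanishes on functions which are constant on each interval $I_i=[\frac ik,\frac{i+1}k)$. When $k\to\infty$, this and the uniform continuity of $H$ already give \eqref{mix1}.

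Let $k$ be fixed. By the Weierstrass theorem on the closure of each $I_i$, a continuous $H$ is a uniform limit of linear combinations of the functions
\[
H_{i,m}(u)\;=\;\mathbf 1_{I_i}(u)\cos\big(\pi m(ku-i)\big)\,,\qquad 0\leq i\leq k-1\,,\quad m\geq0\,.
\]
Since $D_n(H_{i,0})=0$, it suffices to treat $H_{i,m}$ for a fixed $m\geq1$. Take $n>m$ and let $\varphi(j)=\cos(\pi m(j+\frac12)/n)$. Then $\varphi(-1)=\varphi(0)$, $\varphi(n)=\varphi(n-1)$, and
\begin{equation}\label{neumann}
\varphi(j+1)+\varphi(j-1)-2\varphi(j)\;=\;-\lambda\varphi(j)\,,\qquad\lambda\;:=\;4\sin^2\big(\tfrac{\pi m}{2n}\big)\;\geq\;\frac4{n^2}\,.
\end{equation}
Define $f(in+j)=\varphi(j)$ for $0\leq j\leq n-1$, and $f=0$ outside $B_i$. Summing \eqref{neumann} over these $j$ shows that $f$ has sum zero on $B_i$. Also, $|f(x)-H_{i,m}(x/nk)|\leq\pi m/2n$ for all $x$. In terms of the process which is not speeded up, we therefore have
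\[
|D_n(H_{i,m})|\;\leq\;|Y_\tau(f)|+\frac{\pi m}{n}\,,\qquad\tau\;:=\;k^2n^{2+\theta}s\,.
\]

By \eqref{neumann} and the boundary values of $\varphi$, we have $Lf=-\lambda f+r$, where $r$ collects the terms of \eqref{L} which come from slow bonds. Each of the $k$ slow bonds contributes at most $2\xi$ in absolute value at each of its two ends, so $\|r\|_1\leq4\xi/n$. Thus $g:=f-r/\lambda$ satisfies $Lf=-\lambda g$ and $\|f-g\|_1\leq\eps_n$. Since $\|f\|_\infty\leq1$, Lemma~\ref{decay} yields
\[
\bb E_{\mu^n}\big[|Y_\tau(f)|\big]\;\leq\;(1+\eps_n)\,e^{-\lambda\tau}+3\eps_n+\sqrt{\frac{1+\eps_n}{2nk}}\,.
\]
This tends to zero, because $\lambda\tau\geq4sn^\theta$.
\end{proof}

\section{Growing number of boxes and Proof of Theorem~\ref{infinite}}\label{s5}

It only remains to let $k\to\infty$ in the deterministic term of Corollary~\ref{cor}.

\begin{proof}
The solution of \eqref{cHDL} takes values in $[0,1]$, so $\rho_t(u)\,du$ belongs to $\mc M$. Let $G$ be a Fourier mode of frequency $m$. As $k\to\infty$, we have $\lambda_{k,m}\to4\pi^2m^2\alpha$, and $G(\lfloor ku\rfloor/k)\to G(u)$ uniformly in $u$. Hence
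\[
e^{-\lambda_{k,m}t}\int_0^1\gamma(u)\,G\big(\tfrac{\lfloor ku\rfloor}{k}\big)\,du\;\longrightarrow\;e^{-4\pi^2m^2\alpha t}\int_{\bb T}\gamma(u)\,G(u)\,du\;=\;\int_{\bb T}\rho_t(u)\,G(u)\,du\,,
\]
where the equality holds because the heat semigroup is symmetric and $\Delta G=-4\pi^2m^2G$. By Corollary~\ref{cor},
\[
\lim_{n\to\infty}\bb E_{\mu^n}\Big[\Big|\langle\pi^n_t,G\rangle-\int_{\bb T}G(u)\,\rho_t(u)\,du\Big|\Big]\;=\;0\,.
\]
As noted in Section~\ref{s31}, this extends from Fourier modes to all $G\in C(\bb T)$.
\end{proof}

\end{document}
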